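\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Subsums and the Olson constant in rank two]{A covering theorem for subsums and the Olson constant of $(\mathbb{Z}/p\mathbb{Z})^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\begin{abstract}
Let $p$ be a prime number and let $k$ be the largest integer with $k(k+1)/2<p$. We consider sets $A\subset(\Zp)^2$ with $A\cap(-A)=\emptyset$ that have at least $p+k$ elements, and at most $k$ on each line through the origin. Combining bounds from the polynomial method with a second moment argument, we show that their non-trivial subsums cover the whole group, apart from one explicit configuration. It follows that
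\[\mathrm{Ol}\big((\Zp)^2\big)=p-1+\mathrm{Ol}(\Zp)=p+k\]
for every prime $p$, where $\mathrm{Ol}$ is the Olson constant. This formula was conjectured by Gao, Ruzsa and Thangadurai in $2004$, and was known for $p\leqslant7$ and for $p>6000$. We also obtain the asymmetric critical number of $(\Zp)^2$ for $p\geqslant 11$.
\end{abstract}

\maketitle

\section*{Introduction}

For a finite subset $X$ of an abelian group, let $\sigma(X)$ be the sum of its elements. To a finite set $A$ we attach the following sets of subsums:
\begin{align*}
\Sigma(A)&=\{\sigma(X)\mid X\subset A\},\\
\Sigma^*(A)&=\{\sigma(X)\mid X\subset A,\ X\neq\emptyset\},\\
h^\wedge A&=\{\sigma(X)\mid X\subset A,\ |X|=h\}.
\end{align*}
Throughout, $p$ is a prime number. In $\Zp$, the sizes of these sets and of their sums are governed by three addition theorems.

\begin{theo*}{(Cauchy--Davenport \cite{Ca,Da})}
Non-empty subsets $A_1,\dots,A_t$ of $\Zp$ satisfy
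\[|A_1+\dots+A_t|\geqslant\min\Big\{p,\,1+\sum_{i=1}^t(|A_i|-1)\Big\}.\]
\end{theo*}

\begin{theo}\label{DH}{(Dias da Silva, Hamidoune \cite{DH})}
For $A\subset\Zp$ and $0\leqslant h\leqslant|A|$,
\[|h^\wedge A|\geqslant\min\{p,\,1+h(|A|-h)\}.\]
\end{theo}

\begin{theo}\label{Bal}{(Balandraud \cite{Ba})}
If $p$ is odd and $A\subset\Zp$ is disjoint from $-A$, then
\[|\Sigma(A)|\geqslant\min\Big\{p,\,1+\binom{|A|+1}{2}\Big\},\qquad
|\Sigma^*(A)|\geqslant\min\Big\{p,\binom{|A|+1}{2}\Big\}.\]
\end{theo}

Our subject is a question that goes back to Erd\H{o}s and Heilbronn \cite{EH}: how large can $A$ be if $\Sigma^*(A)$ avoids zero?

\begin{defi}
A set $A$ is zero-sum free when $0\notin\Sigma^*(A)$. The Olson constant $\mathrm{Ol}(G)$ of a finite abelian group $G$ is one more than the largest size of a zero-sum free subset of $G$.
\end{defi}

From now on, $k$ is the integer defined by
\[\binom{k+1}{2}<p\leqslant\binom{k+2}{2}.\]
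Theorem \ref{Bal} gives $\mathrm{Ol}(\Zp)=k+1$, which was Selfridge's conjecture. Han, Liu and Zhong \cite{HLZ} have recently treated all cyclic groups of sufficiently large order.

Gao, Ruzsa and Thangadurai \cite{GRT} conjectured that adjoining a further factor $\Zp$ increases the Olson constant by exactly $p-1$. Ordaz, Philipp, Santos and Schmid \cite{OPSS} showed that this fails in rank three. In rank two, it was proved in \cite{GRT} for $p>4.67\times10^{34}$. Nguyen and Vu \cite{NV} gave another proof for large $p$, and the primes $p\leqslant7$ are covered by the computations of Subocz \cite{Su}. To our knowledge, the best result so far is the following.

\begin{theo*}{(Bhowmik, Schlage-Puchta \cite{BSP})}
If $p>6000$, then
\[\mathrm{Ol}\big((\Zp)^2\big)=p-1+\mathrm{Ol}(\Zp).\]
\end{theo*}

We prove this formula for every prime, and so settle the remaining range $11\leqslant p<6000$. The proof does not use the cases already known and involves no computer search. The formula is a consequence of our main theorem:

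\begin{theo*}
Let $p$ be odd, and let $A\subset(\Zp)^2$ satisfy $A\cap(-A)=\emptyset$ and $|A|\geqslant p+k$. Suppose that no subgroup of order $p$ contains more than $k$ elements of $A$. Then
\[\Sigma^*(A)=(\Zp)^2,\]
except possibly when $|A|=p+k$ and there is a subgroup $H$ of order $p$ such that $|A\cap H|=k$ and $A\cup(-A)$ contains a coset of $H$.
\end{theo*}

The general plan is that of \cite{GRT,BSP}. Addition theorems are used when $A$ is concentrated on the lines parallel to some direction, and exponential sums are used when it is not. Three things make the two ranges meet for every prime.
\begin{itemize}
\item Opposite lines are merged by changing signs, as is done for sequences in \cite{Ba}. This pays off because the bound in Theorem \ref{DH} is quadratic.
\item No points are set aside to reach a prescribed line. The same points serve to choose the line, through Theorem \ref{Bal}, and to fill it, through Theorem \ref{DH}.
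\item The resulting criterion involves a sum of squares, which is essentially a second moment of Fourier coefficients.
\end{itemize}

The first part of the article is purely arithmetical: it studies the distribution of $p+k$ points among parallel lines. The second part turns these results into statements on subsums and proves the main theorem. The last part derives the asymmetric critical number and the Olson constant of $(\Zp)^2$.

\section{Profiles}

In this section $p$ is odd and $n=p+k$.

\begin{defi}
A profile is a list of integers $\nu=(n_0;n_1,\dots,n_s)$ of sum $n$ such that
\[0\leqslant n_0\leqslant k,\qquad n_1\geqslant\dots\geqslant n_s\geqslant1,\qquad s\leqslant\frac{p-1}{2}.\]
Its weight is
\[Q(\nu)=2n_0(n_0+1)+\sum_{i=1}^sn_i^2.\]
\end{defi}

\begin{defi}
A choice for $\nu$ is a list of integers $\ell=(\ell_1,\dots,\ell_s)$ with $0\leqslant2\ell_i\leqslant n_i$. We write $f_i=n_i-2\ell_i$ and
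\[\gamma(\ell)=\binom{n_0+1}{2}+\sum_{i=1}^s\ell_i(n_i-\ell_i),\qquad
\varphi(\ell)=\sum_{1\leqslant i\leqslant j\leqslant s}\min\{f_i,f_j\}.\]
The choice is admissible if $\gamma(\ell)\geqslant p-1$ and $\varphi(\ell)\geqslant p-1$. The profile is good if it has an admissible choice for which one of these two inequalities is strict, or if it has two distinct admissible choices.
\end{defi}

In the next section, $\gamma$ will count subsums on a given line and $\varphi$ will count the lines that are reached. Note the identity
\begin{equation}\label{gammaQ}
4\gamma(\ell)=Q(\nu)-\sum_{i=1}^sf_i^2.
\end{equation}

We begin with the profiles that have few parts.

\begin{lem}\label{few}
If $p\geqslant7$, every profile with $2\leqslant s\leqslant k$ is good.
\end{lem}

\begin{proof}
We have $k\geqslant3$. Put $\delta=k-n_0\geqslant0$, so that $n_1+\dots+n_s=p+\delta$. We will use the inequality
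\begin{equation}\label{small}
\binom{s}{2}-2s+3=\frac{(s-2)(s-3)}{2}\geqslant0.
\end{equation}
It shows that any choice with $\sum\ell_i\leqslant s-1$ and with all $f_i\geqslant1$ satisfies
\begin{equation}\label{phi}
\varphi(\ell)\geqslant p+\delta-2(s-1)+\binom{s}{2}\geqslant p-1+\delta.
\end{equation}

Among $n_1,\dots,n_s$, let $b$ be the number of terms that are at least $3$, and $c$ the number of terms equal to $2$. Since $2s<p$, we have $b\geqslant1$. Define $\ell^*$ by $\ell_i^*=1$ for $i\leqslant b$ and $\ell_i^*=0$ for $i>b$. For this choice all the $f_i$ are positive, and
\begin{equation}\label{gamma}
\gamma(\ell^*)=\binom{n_0+1}{2}+p+\delta-s-c\geqslant p+\binom{n_0}{2}-c.
\end{equation}

\emph{Case 1: $b<s$ and $c\leqslant\binom{n_0}{2}+1$.} By \eqref{phi} and \eqref{gamma}, the choice $\ell^*$ is admissible. If $\delta>0$, then $\varphi(\ell^*)\geqslant p$. If $\delta=0$, then $c\leqslant k-1\leqslant\binom{n_0}{2}$, and so $\gamma(\ell^*)\geqslant p$.

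\emph{Case 2: $c\geqslant\binom{n_0}{2}+2$.} Here $c\geqslant2$ and $c\geqslant n_0+1$. We claim that $n_1\geqslant c+3$. Otherwise, as $b\leqslant k-c$, we would have
\[p+k-c+1\leqslant n_1+\dots+n_s\leqslant2s+bc\leqslant2k+(k-c)c,\]
and therefore
\[\binom{k+1}{2}+2\leqslant p+1\leqslant2k+(k-c)(c-1)\leqslant2k+\frac{(k-1)^2}{4}.\]
This gives $k^2-4k+7\leqslant0$, which is impossible.

In particular $n_1\geqslant5$. Let $\ell$ be obtained from $\ell^*$ by setting $\ell_1=2$. All the $f_i$ remain positive and $\sum\ell_i=b+1\leqslant s-1$, so $\varphi(\ell)\geqslant p-1$ by \eqref{phi}. Moreover $\gamma(\ell)=\gamma(\ell^*)+n_1-3\geqslant p$ by \eqref{gamma}.

\emph{Case 3: $b=s$.} Now $c=0$, so $\gamma(\ell^*)\geqslant p$. Using \eqref{small},
\[\varphi(\ell^*)\geqslant p+\delta-2s+\binom{s}{2}(n_s-2)\geqslant p+\delta+n_s-6.\]
This suffices unless $(\delta,n_s)$ is $(0,3)$, $(0,4)$ or $(1,3)$. In these three situations, let $\ell$ be obtained from $\ell^*$ by setting $\ell_s=0$. Then \eqref{phi} and \eqref{gamma} give
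\[\varphi(\ell)\geqslant p-1+\delta,\qquad\gamma(\ell)\geqslant p+\binom{k-\delta}{2}-(n_s-1)\geqslant p-\delta,\]
where the last step uses $k\geqslant3$. As $\delta\in\{0,1\}$, the profile is good.
\end{proof}

Let $r$ be the least positive integer with $r(r+1)\geqslant p-1$, and put
\[Q_p=4(p-2)+\max\Big\{4r+1,\frac{p-1}{2}\Big\}.\]

\begin{lem}\label{many}
Every profile with $s>k$ and $Q(\nu)>Q_p$ is good.
\end{lem}

\begin{proof}
Suppose that $d$ of the numbers $n_1,\dots,n_s$ are odd and that $e=s-d$ are even. Put
\[j=\min\big\{e,\ \max\{0,\,r-\lfloor d/2\rfloor\}\big\}.\]
Choose $\ell$ so that $f_i=1$ for the odd $n_i$, $f_i=2$ for $j$ of the even $n_i$, and $f_i=0$ for the remaining ones. Then $\sum f_i^2=d+4j$. If $j=0$, this is at most $(p-1)/2$. If $j>0$, it is at most $d+4r-4\lfloor d/2\rfloor\leqslant4r+1$. By \eqref{gammaQ} we get $\gamma(\ell)>p-2$, that is, $\gamma(\ell)\geqslant p-1$.

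On the other hand,
\[\varphi(\ell)=\binom{d+j+1}{2}+\binom{j+1}{2}=\Big(j+\frac d2\Big)\Big(j+\frac d2+1\Big)+\frac{d^2}{4}.\]
If $j=e$, the first expression is at least $\binom{s+1}{2}\geqslant\binom{k+2}{2}\geqslant p$.

If $j<e$, then $j+d/2\geqslant r$, and the second expression is at least $p-1+d^2/4$. This concludes the proof when $d>0$. When $d=0$ we have $0<j=r<e$. The $j$ even terms can then be selected in several ways, and each way gives an admissible choice.
\end{proof}

Profiles of weight at most $Q_p$ will be handled by exponential sums. We record here the numerical estimate that this requires.

\begin{lem}\label{num}
If $p\geqslant17$, there is a real number $U>0$ such that $U^2\geqslant\dfrac{pQ_p}{4n^2}-\dfrac12$ and
\[T(U):=\frac{p^2}{2^{n/2}}+\Big(\frac{p^2}{2n}-1\Big)\frac1{U^2}\Big(\frac{1+U}{2}\Big)^{n/2}<0.9.\]
\end{lem}

\begin{proof}
For the first four primes, we take the values in the table below.
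\[\begin{array}{c|c|c|c|c|c|c}
p&n&r&Q_p&pQ_p/(4n^2)-1/2&U&T(U)\\ \hline
17&22&4&77&<0.1762&0.42&<0.88\\
19&24&4&85&<0.2010&0.45&<0.77\\
23&29&5&105&<0.2180&0.50&<0.53\\
29&36&5&129&<0.2217&0.50&<0.25
\end{array}\]
Let now $p\geqslant31$, so that $k\geqslant7$ and $n\geqslant38$. Since $k(k+1)\geqslant\binom{k+2}{2}\geqslant p$, we have $r\leqslant k$.

Suppose that $p\leqslant8k+2$. Then $Q_p\leqslant4(p-2)+4k+1<4n$ and $p/n\leqslant9/10$, so we may take $U=\sqrt{2/5}$. As $(1+U)/2<0.82$, we obtain
\[T(U)\leqslant n^22^{-n/2}+\frac{81}{80}\,n\,(0.82)^{n/2}.\]
The right-hand side is decreasing for $n\geqslant38$, and is less than $0.9$ at $n=38$.

Suppose that $p\geqslant8k+3$. From $\binom{k+2}{2}\geqslant8k+3$ we get $k\geqslant14$, hence $n\geqslant129$. Here $Q_p<9p/2$, so $pQ_p/(4n^2)-1/2<5/8$ and we may take $U=0.8$. Then
\[T(U)\leqslant n^22^{-n/2}+n\,(0.9)^{n/2}.\]
This bound is decreasing for $n\geqslant129$, and is less than $0.2$ at $n=129$.
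\end{proof}

\section{The covering theorem}

To pass from $\Sigma(A)$ to $\Sigma^*(A)$, we need a variant of Theorem \ref{DH} in which one subset is forbidden. It comes from the following consequence of the polynomial method.

\begin{theo}\label{ANR}{(Alon, Nathanson, Ruzsa \cite{ANR})}
Let $C_1,\dots,C_h$ be non-empty subsets of $\Zp$ of pairwise distinct sizes, and suppose that $m=\sum|C_i|-\binom{h+1}{2}$ is less than $p$. Then the sums $c_1+\dots+c_h$, with the $c_i\in C_i$ pairwise distinct, take at least $m+1$ values.
\end{theo}

\begin{lem}\label{avoid}
Let $N\subset B\subset\Zp$, with $|N|=h$ and $0<h<|B|$. Then
\[\big|\{\sigma(X)\mid X\subset B,\ |X|=h,\ X\neq N\}\big|\geqslant\min\{p,\,h(|B|-h)\}.\]
\end{lem}

\begin{proof}
Put $m=\min\{p,h(|B|-h)\}-1$, and write $m=\lambda_1+\dots+\lambda_h$ with integers $0\leqslant\lambda_1\leqslant\dots\leqslant\lambda_h\leqslant|B|-h$. Then $\lambda_1<|B|-h$. We can therefore pick sets $C_i\subset B$ with $|C_i|=i+\lambda_i$ and $C_1\subset B\smallsetminus N$. Theorem \ref{ANR} gives $m+1$ distinct sums, each coming from an $h$-element subset of $B$ that meets $B\smallsetminus N$.
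\end{proof}

Let $p$ be odd, $G=(\Zp)^2$ and $n=p+k$. Until the statement of Theorem \ref{main}, $A$ is an $n$-element subset of $G$ with $A\cap(-A)=\emptyset$, having at most $k$ elements in each subgroup of order $p$.

Let $H$ be a subgroup of order $p$, and $\xi$ a linear form on $G$ with kernel $H$. Put $A_0=A\cap H$, and group the other elements $a$ of $A$ according to the pair $\{\xi(a),-\xi(a)\}$. This gives non-empty classes $A_1,\dots,A_s$, numbered by decreasing size, with $\xi(A_i)\subset\{y_i,-y_i\}$. The $y_i$ are non-zero, and $y_i\neq\pm y_j$ for $i\neq j$. With $n_i=|A_i|$, the list
\[\nu_H=(n_0;n_1,\dots,n_s)\]
is a profile, which depends only on $A$ and $H$.

\begin{prop}\label{crit}
If $\nu_H$ is good for some $H$, then $\Sigma^*(A)=G$.
\end{prop}

\begin{proof}
We first move each class onto a single line. For $1\leqslant i\leqslant s$, put
\[N_i=\{-a\mid a\in A_i,\ \xi(a)=-y_i\},\qquad B_i=N_i\cup\{a\in A_i\mid\xi(a)=y_i\},\]
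and $m_i=|N_i|$. Since $A\cap(-A)=\emptyset$, the set $B_i$ consists of $n_i$ points of the line $\xi^{-1}(y_i)$. To subsets $X_0\subset A_0$ and $X_i\subset B_i$ we associate the subset
\[X_0\cup\bigcup_{i=1}^s\Big((X_i\smallsetminus N_i)\cup-(N_i\smallsetminus X_i)\Big)\]
of $A$. Its sum is $\sigma(X_0)+\sum_{i\geqslant1}(\sigma(X_i)-\sigma(N_i))$. It is non-empty as soon as $X_i\neq N_i$ for some $i\geqslant1$.

For $h=(h_1,\dots,h_s)$ with $0\leqslant h_i\leqslant n_i$, define
\[S(h)=\Sigma(A_0)+\sum_{i=1}^s\big(h_i^\wedge B_i-\sigma(N_i)\big),\]
\[y(h)=\sum_{i=1}^s(h_i-m_i)y_i,\qquad g(h)=\binom{n_0+1}{2}+\sum_{i=1}^sh_i(n_i-h_i).\]
Then $S(h)\subset\Sigma(A)$, and $S(h)\subset\Sigma^*(A)$ if $h$ differs from $m=(m_1,\dots,m_s)$. The set $S(h)$ lies on the line $\xi^{-1}(y(h))$, and each of its summands lies in a coset of $H\simeq\Zp$. Theorems \ref{DH} and \ref{Bal} and the Cauchy--Davenport theorem therefore give
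\begin{equation}\label{line}
|S(h)|\geqslant\min\{p,\,1+g(h)\}.
\end{equation}

Let $\ell$ be any admissible choice, and let $P$ be the box of integer points defined by $\ell_i\leqslant h_i\leqslant n_i-\ell_i$. For $h\in P$ we have $g(h)\geqslant\gamma(\ell)$, with equality only if $h$ is a vertex of $P$. By \eqref{line}, $S(h)$ is a full line for every $h\in P$.

We now show that all the lines parallel to $H$ are obtained. Fix a vertex $v$ of $P$. Put $\epsilon_i=1$ if $v_i=\ell_i$ and $\epsilon_i=-1$ otherwise, and let
\[Y_t=\{\epsilon_iy_i\mid f_i\geqslant t\}\qquad(1\leqslant t\leqslant\max f_i).\]
Each $Y_t$ is disjoint from $-Y_t$, and $\sum_t\binom{|Y_t|+1}{2}=\varphi(\ell)$. A family of subsets $Z_t\subset Y_t$ defines a point $h\in P$ by
\[h_i=v_i+\epsilon_i\,\big|\{t\mid\epsilon_iy_i\in Z_t\}\big|,\]
and this point satisfies $y(h)=y(v)+\sum_t\sigma(Z_t)$. Since $\varphi(\ell)\geqslant p-1$, Theorem \ref{Bal} and the Cauchy--Davenport theorem show that $\sum_t\Sigma(Y_t)=\Zp$. Hence $y(P)=\Zp$, and $\Sigma(A)=G$.

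It remains to prove that $0\in\Sigma^*(A)$. Assume the contrary. Any $h\in P$ with $y(h)=0$ has $S(h)=H$, and so must be equal to $m$. Thus $m$ belongs to $P$, and it is the only zero of $y$ in $P$.

Suppose that $g(m)\geqslant p$. As $\binom{n_0+1}{2}<p$, some index $i$ has $0<m_i<n_i$. In the sum defining $S(m)$, replace $m_i^\wedge B_i$ by the set of sums of the $m_i$-element subsets of $B_i$ other than $N_i$. The result is a subset of $H\cap\Sigma^*(A)$. Using Lemma \ref{avoid} for this summand, the argument for \eqref{line} shows that it has at least $\min\{p,g(m)\}=p$ elements, a contradiction. Therefore $g(m)=\gamma(\ell)=p-1$, and $m$ is a vertex of $P$. In particular
\[\ell_i=\min\{m_i,\,n_i-m_i\}\qquad(1\leqslant i\leqslant s),\]
so there is only one admissible choice.

Suppose that $\varphi(\ell)\geqslant p$, and take $v=m$ above. Theorem \ref{Bal} and the Cauchy--Davenport theorem give $\Sigma^*(Y_1)+\sum_{t\geqslant2}\Sigma(Y_t)=\Zp$. This provides a point $h\in P$ with $h\neq m$ and $y(h)=0$, again a contradiction.

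So the profile has a single admissible choice, for which $\gamma(\ell)=\varphi(\ell)=p-1$. This contradicts the hypothesis that it is good.
\end{proof}

Next we relate the weights $Q(\nu_H)$ to Fourier coefficients. For each of the $p^2$ linear forms $\xi$ on $G$, put
\[u_\xi=\frac1n\sum_{a\in A}\cos\frac{2\pi\xi(a)}{p}.\]

\begin{lem}\label{moments}
The mean of $Q(\nu_H)$ over the $p+1$ subgroups $H$ of order $p$ is
\begin{equation}\label{mean}
n+\frac{n(2n+1)}{p+1}.
\end{equation}
Moreover,
\begin{equation}\label{pars}
\sum_{\xi\neq0}u_\xi=-1,\qquad\sum_{\xi\neq0}u_\xi^2=\frac{p^2}{2n}-1,
\end{equation}
and every $\xi\neq0$ with kernel $H$ satisfies
\begin{equation}\label{sup}
u_\xi^2\leqslant\frac{pQ(\nu_H)}{4n^2}-\frac12.
\end{equation}
\end{lem}

\begin{proof}
Consider the $2n^2$ triples $(a,b,\epsilon)\in A\times A\times\{1,-1\}$. Exactly $n$ of them have $a+\epsilon b=0$. The number of those with $a+\epsilon b\in H$ is
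\[W_H=2n_0^2+\sum_{i=1}^sn_i^2=Q(\nu_H)-2|A\cap H|.\]
A non-zero element lies in exactly one $H$. Hence $\sum_HW_H=(p+1)n+2n^2-n$ and $\sum_H|A\cap H|=n$, which gives \eqref{mean}.

Since $0\notin A$, the sum of $u_\xi$ over all $\xi$ is zero, and $u_0=1$. This proves the first identity in \eqref{pars}. The second follows by summing
\[u_\xi^2=\frac1{2n^2}\sum_{(a,b,\epsilon)}\cos\frac{2\pi\xi(a+\epsilon b)}{p}\]
over all $\xi$. Summing instead over the multiples of a fixed $\xi\neq0$ with kernel $H$, we obtain
\[1+2u_\xi^2\leqslant\sum_{t\in\Zp}u_{t\xi}^2=\frac{pW_H}{2n^2}\leqslant\frac{pQ(\nu_H)}{2n^2},\]
where the left-hand side collects the terms $t=0,1,-1$. This is \eqref{sup}.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{theo}\label{main}
Let $p$ be odd, and let $A\subset G=(\Zp)^2$ satisfy $A\cap(-A)=\emptyset$ and $|A|\geqslant p+k$. Suppose that no subgroup of order $p$ contains more than $k$ elements of $A$. Then at least one of the following holds:
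\begin{itemize}
\item[(i)] $\Sigma^*(A)=G$;
\item[(ii)] $|A|=p+k$, and there is a subgroup $H$ of order $p$ such that $|A\cap H|=k$ and $A\cup(-A)$ contains a coset of $H$.
\end{itemize}
\end{theo}

\begin{proof}
We first treat the case $|A|=n$. A class $A_i$ has at most $p$ elements, because $B_i$ lies on a line. So if some $\nu_H$ has $s=1$, then $\nu_H=(k;p)$ and (ii) holds. Assume from now on that every $\nu_H$ has $s\geqslant2$. In particular $p\geqslant5$.

Let $p=5$. Then $k=2$, and the seven elements of $A$ are spread over six subgroups, so one of them contains two elements. Its profile is $(2;4,1)$ or $(2;3,2)$. In both cases $\ell=(1,0)$ has $\varphi(\ell)=4$ and $\gamma(\ell)\geqslant5$, and Proposition \ref{crit} applies.

Let $p=7$. Then $s\leqslant3=k$, so every $\nu_H$ is good by Lemma \ref{few}, and Proposition \ref{crit} applies again.

Let $p\geqslant11$. By Lemmas \ref{few} and \ref{many} and Proposition \ref{crit}, we may assume that
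\begin{equation}\label{light}
Q(\nu_H)\leqslant Q_p\quad\text{for every }H.
\end{equation}
For $p=11$ we have $n=15$ and $Q_p=49$, whereas the mean \eqref{mean} is $53.75$. For $p=13$ we have $n=17$ and $Q_p=57$, whereas the mean is $59.5$. So \eqref{light} forces $p\geqslant17$.

Let $U$ be given by Lemma \ref{num}. By \eqref{sup} and \eqref{light}, we have $u_\xi\leqslant U$ for all $\xi\neq0$. Put $F(u)=\big(\frac{1+u}{2}\big)^{n/2}$. The inequality of arithmetic and geometric means, applied to the numbers $\cos^2(\pi\xi(a)/p)$, gives
\[\prod_{a\in A}\Big|\cos\frac{\pi\xi(a)}{p}\Big|\leqslant F(u_\xi).\]
Since $F''$ is increasing on $[-1,\infty)$, so is the function
\[\frac{F(u)-F(0)-F'(0)u}{u^2}=\int_0^1(1-t)F''(tu)\,dt.\]
Its value at $U$ is at most $F(U)/U^2$. Hence, for $-1\leqslant u\leqslant U$,
\[F(u)\leqslant F(0)+F'(0)u+\frac{F(U)}{U^2}u^2.\]
Summing with the help of \eqref{pars}, we find
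\[\sum_{\xi\neq0}F(u_\xi)\leqslant(p^2-1)F(0)-F'(0)+\frac{F(U)}{U^2}\Big(\frac{p^2}{2n}-1\Big)\leqslant T(U)<0.9.\]
With $\omega=e^{2\pi i/p}$, the number of subsets of $A$ with a given sum $x\in G$ is therefore
\[\frac1{p^2}\sum_\xi\omega^{-\xi(x)}\prod_{a\in A}\big(1+\omega^{\xi(a)}\big)\geqslant\frac{2^n}{p^2}\Big(1-\sum_{\xi\neq0}F(u_\xi)\Big)>\frac{2^n}{10p^2}>1.\]
At least one of these subsets is non-empty, so (i) holds.

Finally, let $|A|>n$, and take $A'\subset A$ with $n$ elements. If $\Sigma^*(A')=G$ we are done, so suppose that $A'$ satisfies (ii) with a coset $x+H$. Let $a\in A\smallsetminus A'$. Then $a\notin H$, because $H$ already contains $k$ elements of $A'$. Also $a\notin\pm(x+H)$, because $a\notin A'\cup(-A')$. In particular $p\geqslant5$ and $k\geqslant2$. Exchanging one element of $A'\smallsetminus H$ for $a$ produces a subset of $A$ with profile $(k;p-1,1)$. The choice $\ell=(1,0)$ has $\varphi(\ell)=p-1$ and $\gamma(\ell)=\binom{k+1}{2}+p-2\geqslant p$, and Proposition \ref{crit} gives (i).
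\end{proof}

\begin{rem}
Alternative (ii) cannot be dropped. Let $A$ consist of $(1,0),\dots,(k,0)$ and of the whole line $\Zp\times\{1\}$. Its subsums on $\Zp\times\{0\}$ are the points $(j,0)$ with $0\leqslant j\leqslant\binom{k+1}{2}$. So $\Sigma(A)\neq G$ whenever $\binom{k+1}{2}<p-1$.
\end{rem}

\section{Applications}

\subsection{The asymmetric critical number in rank two}

Following \cite{Ba}, the asymmetric critical number $acr(G)$ is the least integer $l$ such that $\Sigma(A)=G$ for all $A\subset G$ with $A\cap(-A)=\emptyset$ and $|A|\geqslant l$. It is computed there for $G=\Zp$.

\begin{prop}
For every prime $p\geqslant11$,
\[acr\big((\Zp)^2\big)=\frac{3(p-1)}{2}.\]
\end{prop}

\begin{proof}
Take the points $(j,0)$ with $1\leqslant j\leqslant(p-1)/2$, together with $p-2$ points of $\Zp\times\{1\}$. This set is disjoint from its opposite and has $3(p-1)/2-1$ elements. None of its subsums has second coordinate $-1$.

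Conversely, let $A\cap(-A)=\emptyset$ and $|A|\geqslant3(p-1)/2$. Any subgroup $H$ of order $p$ contains at most $(p-1)/2$ elements of $A$, so at least $p-1$ elements lie outside it. By the Cauchy--Davenport theorem, $\Sigma(A\smallsetminus H)$ meets every coset of $H$. We are thus done if $\Sigma(A\cap H)=H$ for some $H$. By Theorem \ref{Bal}, this happens if $|A\cap H|>k$.

Suppose then that $|A\cap H|\leqslant k$ for all $H$. Since $k\geqslant4$, we have $p\geqslant\binom{k+1}{2}+1\geqslant2k+3$, and $p=2k+3$ only for $p=11$. Hence $|A|\geqslant p+k$, and Theorem \ref{main} applies. Its alternative (ii) can occur only for $p=11$, with $|A\cap H|=4$. In that case Theorem \ref{Bal} again gives $\Sigma(A\cap H)=H$.
\end{proof}

\subsection{The conjecture of Gao, Ruzsa and Thangadurai}

The lower bound below is the standard construction, see \cite{GRT}. The upper bound follows from Theorem \ref{main} once its exceptional configuration has been examined.

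\begin{theo}
Let $p$ be any prime number, and let $k$ be the largest integer with $k(k+1)/2<p$. The largest zero-sum free subsets of $(\Zp)^2$ have $p+k-1$ elements. In other words,
\[\mathrm{Ol}\big((\Zp)^2\big)=p+k=p-1+\mathrm{Ol}(\Zp).\]
\end{theo}

\begin{proof}
Consider the set formed by $(1,0),\dots,(k,0)$ and $p-1$ points of $\Zp\times\{1\}$. A subset whose sum has second coordinate zero uses none of these $p-1$ points. If it is non-empty, the first coordinate of its sum lies between $1$ and $\binom{k+1}{2}<p$. So this set of $p+k-1$ elements is zero-sum free.

Suppose now that $A$ is zero-sum free and $|A|=p+k$. If $p=2$, then $A$ consists of the three non-zero elements, whose sum is zero. So $p$ is odd, and $A\cap(-A)=\emptyset$. By Theorem \ref{Bal}, every subgroup of order $p$ contains at most $k$ elements of $A$. As $0\notin\Sigma^*(A)$, alternative (ii) of Theorem \ref{main} holds: there are a subgroup $H$ of order $p$ with $|A\cap H|=k\geqslant1$, and a coset $B$ of $H$ contained in $A\cup(-A)$. Note that $B\neq H$, since $0\notin A$.

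Put $N=B\cap(-A)$ and $h=|N|$. Since $p$ is odd, $\sigma(B)=0$. Thus $A$ contains neither $B$ nor $-B$, and $0<h<p$. For each $X\subset B$ with $|X|=h$ and $X\neq N$, the set $(X\smallsetminus N)\cup-(N\smallsetminus X)$ is a non-empty subset of $A\smallsetminus H$, with sum $\sigma(X)-\sigma(N)\in H$. By Lemma \ref{avoid}, these sums take at least $\min\{p,h(p-h)\}\geqslant p-1$ values.

Let $a\in A\cap H$. One of these values is $0$ or $-a$. In either case $A$ has a non-empty subset of sum zero, which is a contradiction.
\end{proof}

\end{document}
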